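\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uk}{\underline{k}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pZ}{{}_pZ}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\hilb}{hilb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
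\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Parity modules of matroids and unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct matroids whose $p$-$Z$-polynomial is not
unimodal. This answers a question of Braden, Huh, Matherne, Proudfoot and Wang.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $Z$-polynomial of a matroid}
Let $M$ be a loopless matroid. For a flat $F$, write $M^F$ for the restriction
to $F$ and $M_F$ for the contraction by $F$. The graded M\"obius algebra
$\mathrm{H}(M)$ over a field $k$ has a basis $\{y_F\}$ indexed by the flats,
with $y_F$ in degree $\rk F$. The product $y_Fy_G$ is $y_{F\vee G}$ if
$\rk (F\vee G)=\rk F+\rk G$, and is zero otherwise.

For $k=\mathbb{Q}$, Braden, Huh, Matherne, Proudfoot and Wang \cite{Hodge}
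constructed a graded $\mathrm{H}(M)$-module, the intersection cohomology of
$M$. Its Hilbert series is the $Z$-polynomial $Z_M(t)$ of \cite{PXY}. Their
hard Lefschetz theorem has the following numerical consequence.

\begin{thm}\label{thm-char0}
The polynomial $Z_M(t)$ is palindromic and unimodal.
\end{thm}

\subsection{Parity modules}\label{subsec-parity}
The same authors have since found a counterpart of this module over any field
\cite{Parity}. If $\sP$ is a finite-dimensional graded $\mathrm{H}(M)$-module
and $\Sigma$ is an upwardly closed set of flats, put
$\Span_\Sigma\sP=\sum_{F\in\Sigma}y_F\sP$. The module $\sP$ is \emph{coflabby}
if $\Span_\Sigma\sP\cap\Span_{\Sigma'}\sP=\Span_{\Sigma\cap\Sigma'}\sP$ for all
$\Sigma,\Sigma'$. It is \emph{pure} if it and its dual are coflabby. Let
$\hat1$ be the largest flat. The following is proved in \cite{Parity}; see
\S\S1.1--1.3 there.

\begin{thm}\label{thm-BHMPW}
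Up to isomorphism, exactly one indecomposable pure module $\E(M)$ has an
element of degree zero not killed by $y_{\hat1}$. Moreover:
\begin{enumerate}
\item its Hilbert series is palindromic of degree $\rk M$;
\item $\E(M\oplus M')\cong\E(M)\otimes\E(M')$;
\item $\E(M)\cong\mathrm{H}(M)$ if the simplification of $M$ is a direct sum of
projective geometries over $\FF_q$, where $q\neq0$ in $k$.
\end{enumerate}
\end{thm}

The module $\E(M)$ is the \emph{parity module}. Over $\mathbb{Q}$ it is the
intersection cohomology. Its Hilbert series over $\FF_p$ is the
\emph{$p$-$Z$-polynomial} $\pZ_M(t)$. In \cite[\S1.2]{Parity} it is asked
whether Theorem~\ref{thm-char0} survives:

\begin{question}\label{question}
Is $\pZ_M(t)$ unimodal for every matroid $M$ and every prime $p$?
\end{question}

For a fixed $M$ this holds for almost all $p$, since then $\pZ_M=Z_M$. In
general $\E(M)$ lies between $\mathrm{H}(M)$ and the augmented Chow ring
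\cite[\S1.3]{Parity}, and $\pZ_M$ is unimodal when either inclusion is an
equality. The failure of hard Lefschetz modulo $p$ does not decide the matter.
It already occurs for Boolean matroids, where $\pZ_M=(1+t)^{\rk M}$.

\subsection{Unimodality fails}
From now on $k=\FF_p$. Fix a prime power $q\equiv1\pmod p$.

\begin{defi}
Let $A$ be the affine plane over $\FF_q$, a matroid of rank $3$. Let $B_r$ be
the projective geometry of rank $r$ over $\FF_q$. We write $M_{n,r}$ for the
parallel connection of $B_r$ and $n$ copies of $A$ at one common point $e$.
\end{defi}

The matroid $M_{n,r}$ has rank $2n+r$ and is representable over $\FF_q$. Our
main result is that the coefficients of $\pZ_{M_{n,n}}$ concentrate in two
places, on either side of the middle degree $3n/2$.

\begin{thm}\label{thm-main}
Write $\pZ_{M_{n,n}}(t)=\sum_m z_mt^m$. There is an $\varepsilon>0$, depending
only on $q$, with the following property. For every $\delta>0$ there is a
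$\kappa>0$ such that, for all large $n$,
\[
\sum_{\left|\,|m-3n/2|-\varepsilon n\,\right|\ \ge\ \delta n} z_m
\ \le\ \exp(-\kappa n)\sum_m z_m .
\]
In particular, $\pZ_{M_{n,n}}(t)$ is not unimodal for large $n$, and
Question~\ref{question} has a negative answer for every prime $p$.
\end{thm}

The proof has two parts. In Section~\ref{sec-nearby} we attach to a matroid
with a base point a bigraded vector space with a nilpotent operator $N$. It
comes from the nearby cycles of a parity sheaf, and it determines the
$p$-$Z$-polynomial once that of the contraction by the base point is known.
Parallel connection corresponds to tensor product.

In Section~\ref{sec-finite} we compute these spaces. For $A$, the congruence
$q\equiv1$ creates two classes which correlate the two gradings. On any tensor
power of this space $N^{p^2}=0$. For $B_r$, on the other hand, nearly all Jordan
blocks have size close to $r$. Tensoring with such a block selects two opposite
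tails of the first grading, and the correlation moves them to opposite sides of
the middle degree.

\subsection{A consequence, and related work}
In Section~\ref{sec-peaks} we deduce that $p$-$Z$-polynomials can have
arbitrarily many local maxima.

Other unimodality statements for matroids have recently been disproved with the
help of finite geometries. Cheng and Liu \cite{CL} did this for
Kazhdan--Lusztig polynomials. Divoux, Larson, Lowen and Wang \cite{DLLW} did it
for the numbers of flats, and they too use direct sums to produce many peaks.
Those results concern invariants of characteristic zero, where the
$Z$-polynomial is always unimodal. Parallel connections were studied in
characteristic zero by Braden and Vysogorets \cite{BV}.

The idea of viewing nearby cycles as a complex of parity sheaves is due to
Achar \cite{Achar}; see also Achar--Rider \cite{AR}. We use filtered complexes
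in place of their formalism. Extending a pure object across a boundary by
truncating weights is a standard device in the theory of weight structures
\cite{Bondarko,Wildeshaus}.

\section{Nearby cycles}\label{sec-nearby}

This section expresses $\pZ_M$ through a monodromy operator. We fix notation
in~\ref{subsec-Y} and introduce the filtrations we need in~\ref{subsec-tower}.
The formula is proved in~\ref{subsec-ext}, and parallel connections are treated
in~\ref{subsec-par}.

Varieties are over an algebraically closed field $\FF$ of characteristic
different from $p$. Sheaves are \'etale sheaves of $k$-vector spaces, functors
are derived, and Tate twists are ignored. We write $\hilb$ for the Hilbert
series of a graded vector space. For spaces concentrated in even cohomological
degrees, degree $2m$ is recorded by $t^m$.

\subsection{Parity sheaves on matroid Schubert varieties}\label{subsec-Y}
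Let $M$ be realized by a subspace $V\subset\FF^\Omega$, with coordinates $v_x$
for $x\in\Omega$. Let $Y=Y_M$ be the closure of $V$ in $(\PP^1)^\Omega$. It
does not change if $M$ is simplified. The group $V$ acts on $Y$ by translation.
Its orbits are indexed by the flats \cite{HW,PXY}:
\[
\iota_F\colon S_F=\{v\in Y \mid v_x\ne\infty\iff x\in F\}\hookrightarrow Y,
\qquad S_F\cong\Aff^{\rk F}.
\]
The closure $Y_F$ of $S_F$ is $Y_{M^F}$. Let $U_F$ be the open set
$\bigcup_{G\supseteq F}S_G$. If $V'$ is a complement in $V$ to the subspace
where all $v_x$ with $x\in F$ vanish, then translation gives an isomorphism
\begin{equation}\label{eq-slice}
U_F\cong V'\times Y_{M_F}.
\end{equation}

The augmented wonderful variety $X=X_M$ is obtained from $\PP(V\oplus\FF)$ by
blowing up, in order of increasing dimension, the subspaces of the hyperplane
at infinity cut out by the flats. We use the following standard facts
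\cite{DCP,Semismall}.
\begin{itemize}
\item[(X1)] The complement of $V$ in $X$ is a simple normal crossings divisor,
with a component $X_F$ for each proper flat $F$. An intersection
$X_\sigma=\bigcap_{F\in\sigma}X_F$ is nonempty exactly when $\sigma$ is a chain.
\item[(X2)] Each $v_x$ extends to a map $X\to\PP^1$ whose fibre over $\infty$
is the reduced divisor $\sum_{F\not\ni x}X_F$. These maps define a
$V$-equivariant map $\pi\colon X\to Y$, and $\pi^{-1}(S_F)\subset X_F$ for
proper $F$. The fibres of $\pi$ are connected and have no odd cohomology.
\item[(X3)] If $F$ is the least member of a chain $\sigma$, then $X_\sigma$ is
the product of $X_{M^F}$ and a smooth projective variety without odd
cohomology. On $X_\sigma$ the map $\pi$ is the projection to $X_{M^F}$ followed
by $X_{M^F}\to Y_F$.
\end{itemize}

A complex $\cF$ on a union of orbits is \emph{$*$-even} (resp.\
\emph{$!$-even}) if each $\iota_F^*\cF$ (resp.\ $\iota_F^!\cF$) is a finite sum
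of even shifts of the constant sheaf. It is \emph{even} if both conditions
hold. We regard these stalks and costalks as graded vector spaces. Since
$H^{>0}(S_F,k)=0$, the arguments of \cite[\S2]{JMW} apply, and give:
\begin{itemize}
\item[(P1)] $\Hom(\cF,\cG[1])=0$ for even $\cF$ and $\cG$.
\item[(P2)] There is a unique indecomposable even complex $\cE_F$ with support
$Y_F$ and $\iota_F^*\cE_F=\uk$. Its Verdier dual is $\cE_F[2\rk F]$. On an open
union of orbits, the indecomposable even complexes are exactly the nonzero
restrictions of the $\cE_F[-2m]$.
\end{itemize}
Here $\cE_F$ exists as a summand of the direct image of the constant sheaf on
$X_{M^F}$. The next statement is proved over $\mathbb{C}$ in \cite{Parity}. We
prove it over $\FF$ in the appendix.

\begin{prop}\label{prop-compare}
There is an isomorphism $H^{2*}(Y,\cE_F)\cong\E(M^F)$.
\end{prop}

For a $*$-even complex $\cF$, put
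\[
h(\cF)=\hilb H^{*}_c(\cF)=\sum_Ft^{\rk F}\hilb\iota_F^*\cF .
\]
Thus $h(\cE_F)=\pZ_{M^F}$. For an even complex $\cF$, put
\[
m_F(\cF)=\im(\iota_F^!\cF\to\iota_F^*\cF),\qquad
\mm(\cF)=\bigoplus_Fm_F(\cF)\otimes\E(M^F).
\]
These are additive functors to graded vector spaces. Clearly $m_F(\cE_F)=k$.
For $G\neq F$ we have $m_F(\cE_G)=0$, since otherwise a shift of $\uk_{S_F}$
would split off from $\cE_G|_{U_F}$, against (P2). Hence
\begin{equation}\label{eq-decomp}
\cF\cong\bigoplus_Fm_F(\cF)\otimes\cE_F
\quad\text{and}\quad \hilb\mm(\cF)=h(\cF)
\end{equation}
for every even complex $\cF$ on $Y$.

\subsection{Towers}\label{subsec-tower}
Suppose that $M$ is simple and fix $e\in\Omega$. Let $i\colon D\to Y$ be the
fibre of $v_e\colon Y\to\PP^1$ over $\infty$, and let $j\colon U\to Y$ be its
complement. Thus $D$ is the union of the $S_F$ with $e\notin F$, and
$U=U_{\{e\}}$.

Let $\psi$ be the nearby cycles functor of $v_e$ at $\infty$, and let $I$ be
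the inertia group. The kernel $I'$ of $I\to\mathbb{Z}_p(1)$ has order prime to
$p$. Fix $T\in I$ mapping to a generator. If $I'$ acts trivially on the
cohomology sheaves of $\psi\cG$, then the formula
$i^*j_*\cG=R\Gamma(I,\psi\cG)$ gives a distinguished triangle
\begin{equation}\label{eq-wang}
i^*j_*\cG\longrightarrow\psi\cG\xrightarrow{\,T-1\,}\psi\cG\longrightarrow .
\end{equation}

Let $\Psi$ be a complex of sheaves on $D$ with a finite decreasing filtration
by subcomplexes $\Psi^{\ge w}$. Let $\nu$ be an endomorphism with
$\nu(\Psi^{\ge w})\subset\Psi^{\ge w+2}$. Put $C^w=(\gr^w\Psi)[w]$. The
connecting morphisms $d\colon C^w\to C^{w+1}$ make $C^\bullet$ a complex of
objects of the derived category, and $\nu$ induces a chain map
\[
N\colon C^w\to C^{w+2}[-2].
\]

\begin{defi}
The pair $(\Psi,\nu)$ is a \emph{tower} for a complex $\cG$ on $U$ if:
\begin{itemize}
\item[(T0)] $I'$ acts trivially on the cohomology sheaves of $\psi\cG$, and
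$(\Psi,\nu)\cong(\psi\cG,T-1)$ in the derived category;
\item[(T1)] each $C^w$ is even;
\item[(T2)] for each $F\not\ni e$, the complex of graded vector spaces
$\iota_F^*C^\bullet$ is exact in degrees $w>0$, and $\iota_F^!C^\bullet$ is
exact in degrees $w<0$.
\end{itemize}
The \emph{monodromy module} of the tower is the cohomology $W$ of
$\mm(C^\bullet)$.
\end{defi}

Thus $W=\bigoplus_wW^w=\bigoplus_{w,m}W^{w,m}$ is a finite-dimensional
bigraded space with an operator $N\colon W^{w,m}\to W^{w+2,m-1}$. For any such
space we set
\[
\Phi(W)=\sum_{w\ge0}(-1)^w\bigl(\hilb(\ker N)^w+t\hilb(\coker N)^{w+1}\bigr).
\]
This polynomial is additive under direct sums.

Our towers will come from shifted perverse sheaves with a filtration and an
endomorphism raising it by two. Such data lift to the filtered derived category
\cite[\S3.1]{BBD}. A filtered injective resolution then gives a pair
$(\Psi,\nu)$, to which direct images can be applied. We will check (T2) as
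follows.

\begin{lem}\label{lem-T2}
Assume {\rm(T1)}. Suppose that $N\colon C^w\to C^{w+2}[-2]$ is split surjective
for $w\ge-1$ and split injective for $w\le-1$. If each $\iota_F^*(\ker N)$ is
exact in positive degrees and each $\iota_F^!(\coker N)$ is exact in negative
degrees, then {\rm(T2)} holds.
\end{lem}

\begin{proof}
Let $\xi\in\iota_F^*C^w$ be a cycle with $w>0$. By descending induction on $w$,
the cycle $N\xi$ is a boundary. By surjectivity we may write $N\xi=dN\xi'$.
Then $\xi-d\xi'$ is a cycle in $\ker N$, so it is a boundary.

Now let $\xi\in\iota_F^!C^w$ be a cycle with $w<0$. Its image in $\coker N$ is
a boundary, so $\xi=d\xi'+N\xi''$. By injectivity $\xi''$ is a cycle, and by
ascending induction on $w$ it is a boundary.
\end{proof}

\subsection{Extending across the divisor}\label{subsec-ext}

\begin{thm}\label{thm-ext}
Let $\cG$ be an even complex on $U$ which has a tower with monodromy module
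$W$. Then
\[
\sum_{F\ni e}\hilb m_F(\cG)\cdot\pZ_{M^F}=h(\cG)+\Phi(W).
\]
\end{thm}

\begin{proof}
We construct an even extension of $\cG$ to $Y$, and then count its summands
supported on $D$.

Let $K$ be the mapping cone of $\nu$, shifted by $[-1]$. Filter it by letting
$K^{\ge w}$ be the shifted cone of $\nu\colon\Psi^{\ge w}\to\Psi^{\ge w+1}$.
By \eqref{eq-wang} we have $K\cong i^*j_*\cG$. Since $\nu$ raises the
filtration by two,
\[
Q^w:=(\gr^wK)[w]=C^w\oplus C^{w+1}[-2],
\]
and $Q^\bullet$ is the shifted cone of the chain map $N$. So for any additive
functor $\phi$ to graded vector spaces which respects even shifts, there are
exact sequences
\begin{equation}\label{eq-cone}
0\to(\coker N)^{w+1}\to H^w(\phi Q^\bullet)\to(\ker N)^w\to0 .
\end{equation}
Here $N$ acts on $H^*(\phi C^\bullet)$, and the first map raises the degree $m$
by one. By (T2), it follows that $\iota_F^*Q^\bullet$ is exact in degrees $w>0$
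and $\iota_F^!Q^\bullet$ is exact in degrees $w<-1$.

Put $K^{<0}=K/K^{\ge0}$. Define $\cF$ by a distinguished triangle
\[
\cF\longrightarrow j_*\cG\longrightarrow i_*K^{<0}\longrightarrow ,
\]
where the second map is the composite $j_*\cG\to i_*K\to i_*K^{<0}$. Then
\[
j^*\cF\cong\cG,\qquad i^*\cF\cong K^{\ge0},\qquad i^!\cF\cong K^{<0}[-1],
\]
and the natural map $i^!\cF\to i^*\cF$ is the connecting morphism.

The second page of the spectral sequence of $\iota_F^*K^{\ge0}$ is concentrated
in the column $w=0$. For $\iota_F^!K^{<0}$ it is concentrated in the column
$w=-1$. Hence, for $F\not\ni e$,
\begin{equation}\label{eq-stalks}
\iota_F^*\cF=\ker(\iota_F^*Q^0\to\iota_F^*Q^1),\qquad
\iota_F^!\cF=\coker(\iota_F^!Q^{-2}\to\iota_F^!Q^{-1}).
\end{equation}
So $\cF$ is even, and
\begin{equation}\label{eq-hF}
h(\cF)=h(\cG)+\sum_{w\ge0}(-1)^wh(Q^w)
=h(\cG)+\sum_{w\ge0}(-1)^w\hilb\mm(Q^w).
\end{equation}

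The composite $Q^{-1}\to i^!\cF\to i^*\cF\to Q^0$ is the differential of
$Q^\bullet$, up to sign. By \eqref{eq-stalks}, its first map is surjective on
costalks and its last map is injective on stalks. Therefore, for $F\not\ni e$,
\[
m_F(\cF)\cong\im(\iota_F^!Q^{-1}\to\iota_F^*Q^0)
=\im\bigl(m_F(Q^{-1})\to m_F(Q^0)\bigr).
\]
For $F\ni e$ we have $m_F(\cF)=m_F(\cG)$. By \eqref{eq-decomp} and
\eqref{eq-hF}, the left side of the theorem equals
\[
h(\cF)-\hilb\im\bigl(\mm(Q^{-1})\to\mm(Q^0)\bigr)
=h(\cG)+\sum_{w\ge0}(-1)^w\hilb H^w(\mm Q^\bullet).
\]
The last sum is $\Phi(W)$, by \eqref{eq-cone} with $\phi=\mm$.
\end{proof}

\subsection{Parallel connections}\label{subsec-par}
Let $M_1$ and $M_2$ be realized by $V_1$ and $V_2$, with ground sets meeting in
$\{e\}$. Their parallel connection $M$ is realized by the fibre product of
$V_1$ and $V_2$ over $v_e$. Its flats are the sets meeting each ground set in a
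flat. In particular, the flats avoiding $e$ are the unions $F_1\cup F_2$ of
flats avoiding $e$, and $M^{F_1\cup F_2}=M_1^{F_1}\oplus M_2^{F_2}$. Comparing
orbits shows that $Y_M=Y_{M_1}\times_{\PP^1}Y_{M_2}$ and $D=D_1\times D_2$ as
reduced schemes.

\begin{prop}\label{prop-tensor}
Suppose that $\cG_1$ and $\cG_2$ have towers with monodromy modules $W_1$ and
$W_2$. Then their external product over $\Aff^1$ has a tower with monodromy
module $W_1\otimes W_2$, on which $N=N_1\otimes1+1\otimes N_2$.
\end{prop}

\begin{proof}
Give $\Psi_1\boxtimes\Psi_2$ the product filtration and put
$\nu=\nu_1\boxtimes1+1\boxtimes\nu_2+\nu_1\boxtimes\nu_2$. Condition (T0) is
the K\"unneth formula for nearby cycles \cite[Th\'eor\`eme 4.7]{Illusie}. The
complex $C^\bullet$ is the total complex of $C_1^\bullet\boxtimes C_2^\bullet$.
The last term of $\nu$ raises the filtration by four, so
$N=N_1\boxtimes1+1\boxtimes N_2$.

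Stalks and costalks commute with $\boxtimes$, which gives (T1) and (T2). It
also gives a natural isomorphism
$m_{F_1\cup F_2}(\cF_1\boxtimes\cF_2)\cong m_{F_1}(\cF_1)\otimes m_{F_2}(\cF_2)$.
By Theorem~\ref{thm-BHMPW}(2), we obtain
$\mm(C^\bullet)\cong\mm(C_1^\bullet)\otimes\mm(C_2^\bullet)$.
\end{proof}

\section{Finite geometries}\label{sec-finite}

We now prove Theorem~\ref{thm-main}. After constructing a tower from the
wonderful variety in~\ref{subsec-ss}, we compute monodromy modules for $B_r$
and $A$ in~\ref{subsec-PG} and~\ref{subsec-AG}. They give a formula for
$\pZ_{M_{n,r}}$, which we estimate in~\ref{subsec-est}. We take
$\FF=\overline{\FF}_q$.

\subsection{The wonderful variety}\label{subsec-ss}

\begin{prop}\label{prop-ss}
The complex $(\pi_*\uk_X)|_U$ has a tower with
\[
C^w=\bigoplus_{l\ge\max(0,-w)}\ \ \bigoplus_{|\sigma|=w+2l+1}
\pi_*\uk_{X_\sigma}[-2l],
\]
where $\sigma$ runs over chains of flats avoiding $e$. The map $N$ is the
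identity from the summand $(\sigma,l)$ to $(\sigma,l-1)$, and is zero when
$l=0$. The differential consists of the alternating sum of the restriction maps
$(\sigma,l)\to(\sigma\cup\{F\},l)$ and the alternating sum of the Gysin maps
$(\sigma,l)\to(\sigma\setminus\{F\},l-1)$.

Moreover, if $F\not\ni e$ has corank $g$, then $(T-1)^g$ vanishes on the
restriction of $\psi\pi_*\uk_X$ to $D\cap U_F$.
\end{prop}

\begin{proof}
By (X1) and (X2), the map $v_e\colon X\to\PP^1$ is strictly semistable at
$\infty$. We use the description of its nearby cycles by Rapoport and Zink
\cite{RZ}, in the form given in \cite[\S2]{Saito}; it is valid with
coefficients $\mathbb{Z}/p$. Inertia acts trivially on the cohomology sheaves
of $\psi\uk_X$. The monodromy filtration of $T-1$ on this shifted perverse
sheaf has the graded pieces and maps listed above, with $\pi_*$ omitted.
Applying $\pi_*$ gives (T0), and (T1) follows from (X2) and (X3).

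We check (T2) by Lemma~\ref{lem-T2}. The kernel of $N$ consists of the summands
with $l=0$. Its stalk at $v\in S_F$ is the \v{C}ech complex with terms
\[
\bigoplus_{|\sigma|=w+1}H^*(\pi^{-1}(v)\cap X_\sigma).
\]
Since $\pi^{-1}(v)\subset X_F$, inserting the index $F$ gives a homotopy, so
this complex is exact in positive degrees. The cokernel of $N$ consists of the
summands with $l=-w$, linked by Gysin maps. Up to a shift it is Verdier dual to
$\ker N$, so its costalks are exact in negative degrees.

Finally, $X_\sigma$ meets $\pi^{-1}(U_F)$ only if all members of $\sigma$
contain $F$, which forces $|\sigma|\le g$. On this open set the graded pieces
of $\psi\uk_X$ therefore vanish for $|w|\ge g$, and $(T-1)^g=0$.
\end{proof}

\subsection{Projective geometries}\label{subsec-PG}
Put
\[
G_s(t)=\sum_{m=0}^s\qb{s}{m}t^m,\qquad
\mu_g=\prod_{s=1}^{g-1}(q^s-1),\qquad
\gamma_s(t)=\frac{q^sG_s(t)}{\mu_{s+1}} .
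\]
Then $\pZ_{B_s}=G_s$ by Theorem~\ref{thm-BHMPW}(3). Let $J_g$ be the Jordan
block of size $g$ generated by a vector of bidegree $(w,m)=(1-g,g-1)$. Its
kernel lies in bidegree $(g-1,0)$. For $c\in\mathbb{N}[t]$, we write
$c\cdot J_g$ for the direct sum of copies of $J_g$ with shifts in $m$
prescribed by $c$.

\begin{lem}\label{lem-const}
If $M$ is as in Theorem~\ref{thm-BHMPW}(3), then $\cE_F=\uk_{Y_F}$ for all $F$,
and $\mathrm{IC}_F:=\uk_{Y_F}[\rk F]$ is a simple perverse sheaf.
\end{lem}

\begin{proof}
We may take $F=\hat1$. The sheaf $\cH^0(\cE_F)$ is a nonzero summand of
$\cH^0(\pi_*\uk_X)=\uk_Y$, so it equals $\uk_Y$. Since
$h(\cE_F)=\sum_Gt^{\rk G}$, there are no other cohomology sheaves. Thus
$\uk_Y[\rk M]$ is self-dual, and it satisfies the support conditions which
characterize the intersection complex.
\end{proof}

\begin{prop}\label{prop-PG}
For $M=B_r$, the constant sheaf $\uk_U$ has a tower with monodromy module
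\[
W_{B_r}=\bigoplus_{g=1}^r\mu_r\gamma_{r-g}(t)\cdot J_g .
\]
Moreover,
\begin{equation}\label{eq-euler}
\sum_{g=1}^r(-1)^{g-1}\mu_r\gamma_{r-g}(t)=G_r(t)-tG_{r-1}(t).
\end{equation}
\end{prop}

\begin{proof}
The complex $\mathcal{P}=\psi\uk_U[r-1]$ is perverse \cite[\S4]{Illusie}. Let
$\nu=T-1$. Since $\uk_U$ is a summand of $(\pi_*\uk_X)|_U$,
Proposition~\ref{prop-ss} and Lemma~\ref{lem-const} give three facts. The group
$I'$ acts trivially on the cohomology sheaves of $\mathcal{P}$. All composition
factors of $\mathcal{P}$ are of the form $\mathrm{IC}_F$. Finally, $\nu^g=0$ on
$D\cap U_F$ when $F$ has corank $g$.

As $\uk_Y[r]=j_{!*}\uk_U[r]$ and $j$ is affine, \eqref{eq-wang} and
\cite[\S4.1]{BBD} give
\begin{equation}\label{eq-kernu}
\ker\nu=\uk_D[r-1],\qquad \coker\nu=i^!\uk_Y[r+1]=\omega_D[1-r],
\end{equation}
where $\omega_D$ is the dualizing complex.

\smallskip
\emph{Multiplicities.} Let $F\not\ni e$ have corank $g$. In \eqref{eq-slice} we
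can choose $V'$ inside the kernel of $v_e$, and then \eqref{eq-slice} is an
isomorphism over $\PP^1$. So the multiplicities $\alpha_g$ and $\beta_g$ of
$\mathrm{IC}_F$ in $\ker\nu$ and in $\mathcal{P}$ depend only on $g$, and not on
$F$ or $r$. The number of these flats $F$ is
\[
n_{r,g}=q^{r-g}\qb{r-1}{g-1}=\frac{q^{r-g}\mu_r}{\mu_g\,\mu_{r-g+1}} .
\]
The stalk of $\uk_D$ at $S_\varnothing$ has Euler characteristic $1$. Also
$H^*(D,\psi\uk_U)=H^*(Y_{B_{r-1}})$, since
$U\cong\Aff^1\times Y_{B_{r-1}}$. So for all $r\ge1$,
\begin{equation}\label{eq-two}
\sum_g(-1)^{g-1}n_{r,g}\,\alpha_g=1,\qquad
\sum_g(-1)^{g-1}n_{r,g}\,G_{r-g}(1)\,\beta_g=G_{r-1}(1).
\end{equation}
The series $\eta(x)=\sum_{s\ge0}x^s/\mu_{s+1}$ satisfies
$\eta(qx)=(1+x)\eta(x)$ and $\eta(x)^2=\sum_sG_s(1)x^s/\mu_{s+1}$. Multiplying
\eqref{eq-two} by $x^{r-1}/\mu_r$ and summing over $r$, we find
\[
\sum_g\frac{\alpha_g}{\mu_g}(-x)^{g-1}=\frac{\eta(x)}{\eta(qx)}=\frac1{1+x},
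\qquad
\sum_g\frac{\beta_g}{\mu_g}(-x)^{g-1}=\frac{\eta(x)^2}{\eta(qx)^2}
=\frac1{(1+x)^2}.
\]
Thus $\alpha_g=\mu_g$ and $\beta_g=g\mu_g$.

\smallskip
\emph{Jordan type.} Give $\mathcal{P}$ the monodromy filtration of $\nu$
\cite[\S1.6]{Deligne}, indexed so that it decreases. There are primitive parts
$\mathcal{P}_s$ for $s\ge0$, such that $\gr^w\mathcal{P}$ is the sum of the
$\mathcal{P}_s$ with $s\ge|w|$ and $s\equiv w\pmod2$. The map $\nu$ is the
identity between common summands. For the induced filtrations,
$\gr^s\ker\nu\cong\mathcal{P}_s\cong\gr^{-s}\coker\nu$. Hence
\[
\sum_s[\mathcal{P}_s:\mathrm{IC}_F]=\mu_g,\qquad
\sum_s(s+1)[\mathcal{P}_s:\mathrm{IC}_F]=g\mu_g .
\]
Only terms with $s<g$ occur, because $\nu^g=0$ on $D\cap U_F$. It follows that
$\mathrm{IC}_F$ occurs in $\mathcal{P}_{g-1}$ alone. By (P1) there are no
extensions between intersection complexes of flats of equal rank, so
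$\mathcal{P}_{g-1}$ is semisimple. For $\Psi=\mathcal{P}[1-r]$ we obtain
\[
C^w=\bigoplus_F\uk_{Y_F}[w+1-g]^{\oplus\mu_g},
\]
summed over the flats $F\not\ni e$ whose corank $g$ satisfies $g-1\ge|w|$ and
$g-1\equiv w\pmod2$. This proves (T1).

\smallskip
\emph{Condition {\rm(T2)}.} We apply Lemma~\ref{lem-T2}. The term $(\ker N)^w$
is a sum of unshifted constant sheaves. So the spectral sequence of the
filtered object $\iota_F^*\uk_D$ has a single row, namely $\iota_F^*(\ker N)$.
This row is therefore exact for $w>0$.

The term $(\coker N)^w$ is a sum of complexes $\uk_{Y_G}[2w]$ with
$\rk G=r-1+w$. Their costalks along $S_F$ all lie in cohomological degree
$2(r-1-\rk F)$, so the spectral sequence again has a single row. By
\eqref{eq-kernu} it converges to $\iota_F^!\omega_D[2-2r]$, which lies in that
same degree. Hence $\iota_F^!(\coker N)$ is exact for $w<0$.

\smallskip
No flat occurs in both $C^w$ and $C^{w+1}$, so $\mm(d)=0$. Each flat of corank
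$g$ contributes $\mu_gG_{r-g}(t)\cdot J_g$ to the monodromy module, and
$n_{r,g}\mu_gG_{r-g}=\mu_r\gamma_{r-g}$. This gives $W_{B_r}$. Exactness of the
stalks of $\ker N$ in positive degrees shows that the left side of
\eqref{eq-euler} is $h(\uk_D)=G_r-tG_{r-1}$.
\end{proof}

\subsection{The affine plane}\label{subsec-AG}
Put $a=(q-1)(q^2-1)$ and $b=(q-2)(q^2-1)+1$, and define
\begin{equation}\label{eq-f}
\begin{split}
f(u,t)={}&bu^2+\bigl(a+(a+1)t\bigr)u+(q^2-1)(1+t^2)+(2a+q+3)t\\
&+\bigl((a+1)t+at^2\bigr)u^{-1}+bt^2u^{-2}.
\end{split}
\end{equation}
Note that $f(u,t)=t^2f(u^{-1},t^{-1})$ and $f(-1,t)=G_2(t)$.

\begin{prop}\label{prop-AG}
For $M=A$ we have $(\pi_*\uk_X)|_U\cong\uk_U\oplus\uk_{S_{\{e\}}}[-2]$. The
tower of Proposition~\ref{prop-ss} has monodromy module
$W_A\oplus t\cdot J_1$, where
\[
\sum_{w,m}\dim W_A^{w,m}\,u^wt^m=f(u,t).
\]
\end{prop}

\begin{proof}
The contraction of $A$ by a point simplifies to $B_2$. By \eqref{eq-slice} and
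Lemma~\ref{lem-const}, the sheaf $\uk_U$ is even, so it is a summand of
$(\pi_*\uk_X)|_U$. Over $U$ the fibres of $\pi$ are points, except over
$S_{\{e\}}$, where they are projective lines. This gives the first claim.

The flats avoiding $e$ are $\varnothing$, the $q^2-1$ points $x\neq e$, and the
$q^2-1$ lines $L$ not through $e$. Each such line contains $q$ of these points,
and each such point lies on $q$ of these lines.

The surface $X_L$ is a plane blown up at $q$ collinear points. The map $\pi$
contracts the strict transform of the line through them and is injective
elsewhere. That curve has self-intersection $1-q$, which is zero in $k$. The
map from costalk to stalk at $S_\varnothing$ is this intersection form
\cite[\S3]{JMW}. So $\pi_*\uk_{X_L}=\cE_L$, and $\pZ_{A^L}=1+(q+1)t+t^2$.

By (X3), each $\pi_*\uk_{X_\sigma}$ is now a sum of shifts of $\cE_F$, where $F$
is the least member of $\sigma$. Thus $m_F(C^\bullet)$ involves only the chains
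which start at $F$. We compute the contribution of each $F$ to the Hilbert
series of the monodromy module.

\smallskip
\emph{Lines.} The complex $m_L(C^\bullet)$ is $k$, in bidegree $(0,0)$. The
lines contribute
\begin{equation}\label{eq-lines}
(q^2-1)\bigl(1+(q+1)t+t^2\bigr).
\end{equation}

\emph{Points.} We have $X_x=Y_x\times\PP^1$, and the curves $X_x\cap X_L$ are
the products of $Y_x$ with $q$ points of $\PP^1$. For $m=0$, the complex
$m_x(C^\bullet)$ is the restriction map $H^0(\PP^1)\to k^q$, in degrees
$w=0,1$. For $m=1$ it is the Gysin map $k^q\to H^2(\PP^1)$, in degrees
$w=-1,0$. As $\pZ_{A^x}=1+t$, the points contribute
\begin{equation}\label{eq-points}
a(1+t)(u+tu^{-1}).
\end{equation}

\emph{The empty flat.} The surface $X_\varnothing$ is $\PP(V)$ blown up at
$q^2+q$ points, one for each line of $A$. Put $\Gamma_F=X_\varnothing\cap X_F$.
Let $\Gamma$ be the dual graph of the curves $\Gamma_F$ with $F$ nonempty and
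$e\notin F$. It has $2(q^2-1)$ vertices and $q(q^2-1)$ edges.

Two points not collinear with $e$ lie on a line avoiding $e$. Any two points
other than $e$ can be joined in at most two such steps. So $\Gamma$ is
connected, and its first Betti number is $b$. Writing $k^{\mathrm{edges}}$ for
the space of functions on its edges, we see that $m_\varnothing(C^\bullet)$ is
the sum of three complexes:
\[
\begin{array}{lll}
m=0:& H^0(X_\varnothing)\to\bigoplus_FH^0(\Gamma_F)\to k^{\mathrm{edges}},
 & w=0,1,2,\\[3pt]
m=1:& \bigoplus_FH^0(\Gamma_F)\to H^2(X_\varnothing)\oplus k^{\mathrm{edges}}
 \to\bigoplus_FH^2(\Gamma_F), & w=-1,0,1,\\[3pt]
m=2:& k^{\mathrm{edges}}\to\bigoplus_FH^2(\Gamma_F)\to H^4(X_\varnothing),
 & w=-2,-1,0.
\end{array}
\]
The first computes the reduced cohomology of $\Gamma$, and the third is its
dual. They contribute $bu^2$ and $bt^2u^{-2}$.

In the second complex, a vector $(c_F)$ lies in the kernel of the first map
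exactly when it is constant along the edges of $\Gamma$ and
$\sum_Fc_F[\Gamma_F]=0$. Let $\ell$ be the class of a general line in $\PP(V)$.
Then $[\Gamma_x]=\ell-\sum_{L\ni x}[\Gamma_L]$, so
\[
\sum_{x\ne e}[\Gamma_x]+\sum_{L\not\ni e}[\Gamma_L]
=(q^2-1)\ell-(q-1)\sum_{\text{all }L}[\Gamma_L].
\]
This class vanishes because $q\equiv1\pmod p$. So the kernel has dimension one.
The second map is the transpose of the first, up to a sign on each of the two
middle summands. Its cokernel therefore also has dimension one. The middle
cohomology has dimension
\[
(q^2+q+1)+q(q^2-1)-2(2q^2-3)=q^3-3q^2+7 .
\]
The empty flat thus contributes
\begin{equation}\label{eq-empty}
b(u^2+t^2u^{-2})+t(u+u^{-1})+(q^3-3q^2+7)t .
\end{equation}

The sum of \eqref{eq-lines}, \eqref{eq-points} and \eqref{eq-empty} is
$f(u,t)+t$. The contribution of the lines is a direct summand on which $N=0$,
so one copy of $t\cdot J_1$ splits off from it.
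\end{proof}

\subsection{A formula}
Let $W$ be a bigraded space with an operator $N$, as in~\ref{subsec-tower}.
Write $x_w=\hilb W^w$, and let $\rho_g$ be the Hilbert series of
$W^{-g}/(\ker N^g)^{-g}$.

\begin{lem}\label{lem-Jg}
We have
\[
\Phi(J_g\otimes W)=(-1)^{g-1}\sum_w(-1)^wx_w
+\sum_{w\ge g}(-1)^{w-g}(x_{-w}+t^gx_w)-\rho_g .
\]
\end{lem}

\begin{proof}
Let $\zeta$ generate $J_g$. The map
$\xi\mapsto\sum_{s=0}^{g-1}(-1)^sN^{g-1-s}\zeta\otimes N^s\xi$ identifies
$\ker(N^g|_W)$ with the kernel of $N$ on $J_g\otimes W$. It has bidegree
$(g-1,0)$. The map $\xi\mapsto\zeta\otimes\xi$ identifies $W/N^gW$ with the
cokernel. It has bidegree $(1-g,g-1)$.

Let $c_w$ be the Hilbert series of $W^w/(\ker N^g)^w$. Since $N^g$ has bidegree
$(2g,-g)$, we get
\[
\Phi(J_g\otimes W)=\sum_{w\ge1-g}(-1)^{w+g-1}(x_w-c_w)
+\sum_{w\ge g}(-1)^{w-g}(t^gx_w-c_{w-2g}).
\]
The terms $c_w$ cancel, except for $-c_{-g}=-\rho_g$. To finish, write the
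first sum of the $x_w$ as the sum over all $w$ minus the sum over $w\le-g$.
\end{proof}

From now on $W=W_A^{\otimes n}$, so that
\[
f(u,t)^n=\sum_wx_w(t)u^w .
\]

\begin{thm}\label{thm-formula}
For $n\ge0$ and $r\ge1$,
\[
\pZ_{M_{n,r}}=G_2^{\,n}G_r+\mu_r\sum_{g=1}^r\gamma_{r-g}
\Bigl(\sum_{w\ge g}(-1)^{w-g}(x_{-w}+t^gx_w)-\rho_g\Bigr).
\]
Here $0\le\rho_g\le x_{-g}$ coefficientwise, and $\rho_g=0$ for $g\ge p^2$.
\end{thm}

\begin{proof}
The contraction of $M_{n,r}$ by $e$ simplifies to
$B_2^{\oplus n}\oplus B_{r-1}$. By \eqref{eq-slice} and Lemma~\ref{lem-const},
the sheaf $\uk_U$ is even. It is therefore the restriction of $\cE_{\hat1}$,
and $h(\uk_U)=tG_2^{\,n}G_{r-1}$.

Let $\cG$ be the external product over $\Aff^1$ of the complex in
Proposition~\ref{prop-PG} and $n$ copies of the complex in
Proposition~\ref{prop-AG}. It is the sum of the complexes
$\uk_{U\cap Y_F}[-2(n-s)]$, where $F$ runs over the unions of $B_r$ with $s$ of
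the $n$ planes. For such a flat the restriction is $M_{s,r}$.
Theorem~\ref{thm-ext} and Proposition~\ref{prop-tensor} give
\[
\sum_s\binom ns t^{n-s}\bigl(\pZ_{M_{s,r}}-tG_2^{\,s}G_{r-1}\bigr)
=\Phi\bigl(W_{B_r}\otimes(W_A\oplus t\cdot J_1)^{\otimes n}\bigr).
\]
Expanding the right side and using induction on $n$, we get
\[
\pZ_{M_{n,r}}=tG_2^{\,n}G_{r-1}+\Phi(W_{B_r}\otimes W).
\]
The formula now follows from Proposition~\ref{prop-PG}, Lemma~\ref{lem-Jg} and
the identity $f(-1,t)=G_2$.

Finally, $N^3=0$ on $W_A$, because $W_A^w=0$ for $|w|>2$. On $W$ the operator
$N$ is a sum of $n$ commuting operators of cube zero. As $k$ has characteristic
$p$ and $p^2\ge3$, we have $N^{p^2}=0$ on $W$. Hence $\rho_g=0$ for $g\ge p^2$.
\end{proof}

\begin{remark}
For $n=1$ one finds $\rho_1=a(t+t^2)$. The formula then gives the linear
coefficients $q^2+q+1$ for $M_{1,1}=A$ and $q^3+q+2$ for $M_{1,2}$. These agree
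with the description of the linear coefficient as the number of $p$-resonant
flats \cite[\S1.2]{Parity}.
\end{remark}

\subsection{Two peaks}\label{subsec-est}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Write $Z=\pZ_{M_{n,n}}$. The function $u\,\partial_uf(u,1)/f(u,1)$ vanishes at
$u=1$ and tends to $2$ as $u\to\infty$. Fix $u_0>1$ at which it equals $1$, and
put
\[
\varphi(t)=\frac{t\,f(u_0,t)}{u_0},\qquad\lambda=\varphi(1).
\]
From \eqref{eq-f} we read off the identity
\[
2\,\partial_tf(u,1)+u\,\partial_uf(u,1)-2f(u,1)=u-u^{-1}.
\]
Its right side comes from the two classes $t(u+u^{-1})$ in \eqref{eq-empty}.
Setting $u=u_0$ gives
\begin{equation}\label{eq-theta}
\theta:=\frac{\varphi'(1)}{\varphi(1)}=\frac32+\varepsilon,
\qquad\text{where}\quad
\varepsilon=\frac{u_0-u_0^{-1}}{2f(u_0,1)}>0 .
\end{equation}

For fixed $t>0$ we have $G_s(t)=q^{s^2/4+O(s)}$ and $\mu_s=q^{s^2/2+O(s)}$.
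Hence $\gamma_s(t)=q^{-s^2/4+O(s)}$. Since $\rho_g(1)\le f(1,1)^n$, and
$\rho_g=0$ for $g\ge p^2$, it follows that
\begin{equation}\label{eq-error}
G_2(1)^nG_n(1)+\mu_n\sum_g\gamma_{n-g}(1)\rho_g(1)
\le\mu_n\,q^{-n^2/4+O(n)} .
\end{equation}

\smallskip
\emph{A lower bound for $Z(1)$.} The coefficients of $f(u,1)$ are symmetric and
unimodal. So the same is true of the sequence $x_w(1)$. Therefore the numbers
\[
\tau_g=\sum_{w\ge g}(-1)^{w-g}x_w(1)\qquad(g\ge0)
\]
are nonnegative, and $\tau_{n-1}+\tau_n=x_{n-1}(1)\ge x_n(1)$.

The ratio $x_n(1)/\lambda^n$ is the probability that a sum of $n$ independent
random variables, each with generating function $f(u_0u,1)/f(u_0,1)$, equals
$n$. These variables have mean $1$ and support $\{-2,\dots,2\}$. By the local
central limit theorem, the probability is at least $c\,n^{-1/2}$ for some $c>0$
and all large $n$.

We have $\gamma_0(1)=1$ and $\gamma_1(1)\ge1$. So Theorem~\ref{thm-formula} and
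\eqref{eq-error} give, for large $n$,
\begin{equation}\label{eq-lower}
Z(1)\ge\mu_n\bigl(2\tau_n+2\tau_{n-1}-q^{-n^2/4+O(n)}\bigr)
\ge c\,n^{-1/2}\mu_n\lambda^n .
\end{equation}

\smallskip
\emph{An upper bound for the coefficients.} Put
\[
R(t)=\sum_mR_mt^m=\mu_n\sum_{g=1}^n\gamma_{n-g}(t)\,t^g\sum_{w\ge g}x_w(t).
\]
We have $x_{-w}(t)=t^{2n}x_w(t^{-1})$, and $\gamma_s$ is palindromic of degree
$s$. So Theorem~\ref{thm-formula} gives the coefficientwise inequality
\begin{equation}\label{eq-upper}
Z(t)\le R(t)+t^{3n}R(t^{-1})+G_2(t)^nG_n(t).
\end{equation}
For real $t>0$ we have $\sum_{w\ge g}x_w(t)\le u_0^{-g}f(u_0,t)^n$. Hence
\[
R(t)\le C(t)\,\mu_n\,\varphi(t)^n,\qquad
C(t)=\sum_{s\ge0}\gamma_s(t)(u_0/t)^s<\infty .
\]
By \eqref{eq-theta} we can choose $0<t_-<1<t_+$ with
$\varphi(t_\pm)\,t_\pm^{-(\theta\pm\delta)}<\lambda$. Then
\[
\sum_{|m-\theta n|\ge\delta n}R_m
\le t_+^{-(\theta+\delta)n}R(t_+)+t_-^{-(\theta-\delta)n}R(t_-)
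\le\mu_n\lambda^n\exp(-2\kappa n)
\]
for some $\kappa>0$ and all large $n$. The same bound holds for
$t^{3n}R(t^{-1})$, with $\theta$ replaced by $3/2-\varepsilon$. Combining these
bounds with \eqref{eq-error}, \eqref{eq-lower} and \eqref{eq-upper} proves the
inequality of the theorem.

Now take $\delta=\varepsilon/2$. For large $n$ we get
$z_{\lfloor3n/2\rfloor}\le\exp(-\kappa n)Z(1)<Z(1)/(3n+1)$. So the middle
coefficient is not the largest one. Since $Z$ is palindromic, it is not
unimodal.
\end{proof}

\subsection{A remark on the examples}
The constant $\varepsilon$ is small: for $p=2$ and $q=3$ it is about $0.005$.
Our argument therefore produces examples of large rank, and we have not tried
to find the smallest. The integer $q$ may be a power of any prime other than
$p$. However, $M_{n,n}$ is not realizable over $\mathbb{C}$ for $n\ge3$. We do
not know whether unimodality can fail for complex hyperplane arrangements.

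\section{Many peaks}\label{sec-peaks}

The concentration in Theorem~\ref{thm-main} is sharp enough to survive direct
sums.

\begin{cor}
Let $s\ge1$. For all large $n$, the sequence of coefficients of the
$p$-$Z$-polynomial of $M_{n,n}^{\oplus s}$ has at least $s+1$ local maxima,
separated by strictly smaller coefficients.
\end{cor}

\begin{proof}
By Theorem~\ref{thm-BHMPW}(2), this polynomial is $Z(t)^s$. Its coefficients,
divided by $Z(1)^s$, give the law of a sum of $s$ independent random variables
with generating function $Z(t)/Z(1)$. Each of these is symmetric about $3n/2$.

Apply Theorem~\ref{thm-main} with $\delta=\varepsilon/2s$. Consider the $s+1$
intervals of radius $\varepsilon n/2$ with centres
\[
\bigl(3s/2+(2l-s)\varepsilon\bigr)n,\qquad 0\le l\le s .
\]
They are separated by gaps of length $\varepsilon n$. For large $n$ each
interval has probability at least $3^{-s}$, so it contains an integer of
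probability at least $3^{-s}/(3sn+1)$. Every integer in a gap has probability
at most $s\exp(-\kappa n)$, which is smaller for large $n$.
\end{proof}

\section{Appendix}

Here we prove Proposition~\ref{prop-compare}. The complex case is treated in
\cite[\S11]{Parity}, and recovering stalks from the action of cohomology
classes goes back to Ginzburg \cite{Ginzburg}. We use one more result from
\cite[\S1.6]{Parity}: for a pure module $\sP$, the number of summands which are
shifts of $\E(M^F)$ is the rank of the natural map from the socle of $y_F\sP$
to its top.

\begin{proof}[Proof of Proposition~\ref{prop-compare}]
It suffices to treat $\cE=\cE_{\hat1}$. Let $y_x\in H^2(Y,k)$ be the pullback
of the class of a point under $v_x$. The classes $[Y_F]$ form a basis of the
homology of $Y$. A product of $\rk F$ of the $y_x$ takes the value $1$ on
$[Y_F]$ if its indices form a basis of $F$, and the value $0$ otherwise. Hence
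$H^{2*}(Y,k)=\mathrm{H}(M)$, as in \cite{HW}. Put $\sP=H^{2*}(Y,\cE)$.

For an upwardly closed set $\Sigma$, let $U_\Sigma=\bigcup_{F\in\Sigma}S_F$.
Since $\cE$ is even, the long exact sequences attached to unions of orbits
break into short ones. So $H_c^*(U_\Sigma,\cE)\to\sP$ is injective and
$\sP\to H^*(U_\Sigma,\cE)$ is surjective.

By \eqref{eq-slice} and (P2), we have $\cE|_{U_F}=\uk\boxtimes\cE'$, where
$\cE'$ is the indecomposable even extension of the constant sheaf on the open
orbit of $Y_{M_F}$. A basis of $F$ defines a map $Y\to(\PP^1)^{\rk F}$, and
$U_F$ is the preimage of $\Aff^{\rk F}$. The class $y_F$ is pulled back from a
generator of $H_c^{2\rk F}(\Aff^{\rk F})$. Therefore multiplication by $y_F$
factors as
\[
\sP\twoheadrightarrow H^*(U_F,\cE)=H^*(Y_{M_F},\cE')
\xrightarrow{\ \sim\ }H_c^{*+2\rk F}(U_F,\cE)\hookrightarrow\sP .
\]
Thus $y_F\sP=H^*_c(U_F,\cE)$. The space $H_c^*(U_\Sigma,\cE)$ has a filtration
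with quotients $H_c^*(S_F,\iota_F^*\cE)$ for $F\in\Sigma$, and $y_F\sP$ maps
onto the quotient indexed by $F$. It follows that
\[
\Span_\Sigma\sP=H^*_c(U_\Sigma,\cE).
\]
The dimension of this space is $\sum_{F\in\Sigma}\dim\iota_F^*\cE$. As
$\Span_\Sigma\sP+\Span_{\Sigma'}\sP=\Span_{\Sigma\cup\Sigma'}\sP$, counting
dimensions shows that $\sP$ is coflabby. It is self-dual up to a shift, so it
is pure. Also $y_{\hat1}\sP=H_c^*(V,k)$ is one-dimensional, in degree $\rk M$.
So $\sP$ has exactly one summand which is a shift of $\E(M)$, and that summand
is unshifted.

It remains to exclude summands indexed by flats $F\neq\hat1$. Up to a shift,
$y_F\sP$ is $H^*(Y_{M_F},\cE')$, on which $\mathrm{H}(M)$ acts through its
quotient $\mathrm{H}(M_F)$. Apply the formula for $\Span_\Sigma$ to $M_F$ and
the set of its nonempty flats. It shows that the top of this module is the
stalk of $\cE'$ at the point $S_\varnothing$. By duality, its socle is the
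costalk there. The image of the socle in the top is thus $m_\varnothing(\cE')$.
This vanishes because $M_F$ has positive rank. Hence $\sP\cong\E(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Achar} P.~N. Achar, \emph{How to glue parity sheaves},
arXiv:1812.07920.

\bibitem{AR} P.~N. Achar and L.~Rider, \emph{Nearby cycles for parity sheaves
on a divisor with simple normal crossings}, arXiv:1812.07924.

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Bondarko} M.~V. Bondarko, \emph{Weight structures vs.\ $t$-structures;
weight filtrations, spectral sequences, and complexes (for motives and in
general)}, J. K-Theory \textbf{6} (2010).

\bibitem{Semismall} T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot and
B.~Wang, \emph{A semi-small decomposition of the Chow ring of a matroid},
Adv. Math. \textbf{409} (2022).

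\bibitem{Hodge} T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot and B.~Wang,
\emph{Singular Hodge theory for combinatorial geometries}, J. Amer. Math. Soc.
(2026), arXiv:2010.06088.

\bibitem{Parity} T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot and B.~Wang,
\emph{The parity module of a matroid}, arXiv:2610.20234.

\bibitem{BV} T.~Braden and A.~Vysogorets, \emph{Kazhdan--Lusztig polynomials of
matroids under deletion}, arXiv:1909.09888.

\bibitem{CL} R.~Cheng and S.~Liu, \emph{Kazhdan--Lusztig polynomials of
matroids need not be unimodal}, arXiv:2607.24186.

\bibitem{DCP} C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace
arrangements}, Selecta Math. \textbf{1} (1995).

\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math.
IH\'ES \textbf{52} (1980).

\bibitem{DLLW} A.~Divoux, M.~Larson, C.~Lowen and S.~Wang, \emph{Matroid flat
counts can have many peaks}, arXiv:2608.07342.

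\bibitem{Ginzburg} V.~Ginzburg, \emph{Perverse sheaves and
$\mathbb{C}^*$-actions}, J. Amer. Math. Soc. \textbf{4} (1991).

\bibitem{HW} J.~Huh and B.~Wang, \emph{Enumeration of points, lines, planes,
etc.}, Acta Math. \textbf{218} (2017).

\bibitem{Illusie} L.~Illusie, \emph{Autour du th\'eor\`eme de monodromie
locale}, Ast\'erisque \textbf{223} (1994).

\bibitem{JMW} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves},
J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem{PXY} N.~Proudfoot, Y.~Xu and B.~Young, \emph{The $Z$-polynomial of a
matroid}, Electron. J. Combin. \textbf{25} (2018), arXiv:1706.05575.

\bibitem{RZ} M.~Rapoport and T.~Zink, \emph{\"Uber die lokale Zetafunktion von
Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in
ungleicher Charakteristik}, Invent. Math. \textbf{68} (1982).

\bibitem{Saito} T.~Saito, \emph{Weight spectral sequences and independence of
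$\ell$}, J. Inst. Math. Jussieu \textbf{2} (2003).

\bibitem{Wildeshaus} J.~Wildeshaus, \emph{Intermediate extension of Chow
motives of Abelian type}, Adv. Math. \textbf{305} (2017).

\end{thebibliography}

\end{document}
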